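# Online Buffer Minimization under Path Conflicts

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online buffer minimization with conflicts, introduced by Chrobak, Csirik, Imreh, Noga, Sgall and Woeginger in 2001. Work arrives at processors that form a graph, adjacent processors cannot run simultaneously, and the goal is to keep the largest backlog small. Even for a path of $n$ processors, the best known bounds on the competitive ratio were the constant $12/5$ and $n/2+O(1)$.

We show that the ratio is $\log^{2-o(1)} n$. We give a deterministic $O(\log^2 n)$-competitive algorithm, and we prove that every online algorithm has ratio $\Omega(\log^2 n/\log\log n)$, even if it is randomized and knows the optimum. In particular, a long path is strictly harder than a clique of the same size, whose ratio is the harmonic number.

## 1 Introduction

Processors that share a resource cannot use it at the same time. Such restrictions are described by a *conflict graph*: at any moment, the running processors must form an independent set. Work waits in the buffer of the processor at which it arrives. *Buffer minimization* asks for a schedule that minimizes the largest amount ever stored in a buffer [CCI+01].

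In the online problem, future arrivals are unknown, and the algorithm is compared with the best offline schedule. It has no extra speed, so time lost through a wrong decision may never be recovered. A finite competitive ratio nevertheless exists for every graph, and on the clique $K_n$ the optimal ratio is the $n$-th harmonic number [CCI+01].

Paths are much less well understood. Chrobak et al. gave an upper bound linear in the number of processors. Höhne and van Stee [HvS21] solved the path on four vertices and showed that, for $n\ge6$ and known optimum, the ratio lies between $12/5$ and $n/2+1/4$. Haas, Schmitt and van Stee [HSvS25] report these as the best known bounds. They leave room for anything from a constant to a linear ratio.

### 1.1 Our Results

We determine the ratio up to a factor $O(\log\log n)$.

**Theorem** (informal; see Section 3). *There is a deterministic $O(\log^2 n)$-competitive algorithm for the path on $n$ vertices.*

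**Theorem** (informal; see Section 4). *Every randomized online algorithm for this path has ratio $\Omega(\log^2 n/\log\log n)$, even if the optimum is known.*

Both bounds carry over to the *flow model* of [HvS21], in which work arrives continuously. The lower bound applies to every graph with an induced path on $n$ vertices. Table 1 summarizes the results.

| Model | Previous lower bound | Previous upper bound | New lower bound | New upper bound |
|---|---|---|---|---|
| Tasks | $12/5$ | $n/2+1/4$ | $\Omega(\log^2 n/\log\log n)$ | $O(\log^2 n)$ |
| Flow | $3/2$ | $n/2-2/3$ | $\Omega(\log^2 n/\log\log n)$ | $O(\log^2 n)$ |

*Table 1: Paths with $n\ge6$ vertices and known optimum. The previous bounds are from [HvS21].*

### 1.2 Overview of techniques

The arrivals reveal the progress of the offline schedule up to a bounded error per processor. The algorithm tries to track this progress. It mostly runs all even or all odd processors, but it sometimes has to switch parity along the path, and each switch wastes time on an edge. The difficulty is to choose this edge.

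For the upper bound, each dyadic block has a potential that measures the oscillation of the tracking error. The potential is a maximum over labelings of the edges, with a price for each label change. A block may also pay a fee to be cut in half, which lowers the price in both halves. There are logarithmically many fees, growing geometrically, and they are large enough to absorb the observation error. We find one edge that is safe for all offline schedules consistent with the observations. Each of the $\log n$ levels uses a price range of $O(\log n)$.

For the lower bound, the adversary maintains two offline schedules that produce the same input but idle at different places. It commits to one of them only after the algorithm has acted. We measure its gain by a weighted sum of idle times. A recursion of depth $d=\Theta(\log n/\log\log n)$ gains $\Omega(d)$ per unit of weight each time the support of the weights halves, and the support can halve $\Omega(\log n)$ times.

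### 1.3 Related Work

**Buffer minimization.** Chrobak et al. [CCI+01] also treat complete multipartite graphs and give ratio $1+\Delta/2$ on trees of diameter $\Delta$. Haas et al. [HSvS25] study the flow model on small graphs and complete multipartite graphs. Comparing online and offline loads through sums over adjacent processors is a standard device in this line of work, and we use it too. We also follow [HSvS25] in handling randomization through expected loads.

**Cup games and tracking.** The clique case is close to the cup game, whose harmonic bound goes back to Dietz and Sleator [DS87]. Jasińska, Kuszmaul and Lee [JKL26] obtain a logarithmic bound when the cups are observed with additive error. Without cuts, our potential is a version of *truncated variation*; see [GŁ13] for this notion and its relation to the play operator, whose recurrence appears in Appendix A.1. Indistinguishable executions on a path are familiar from gradient clock synchronization [FL06]. Our proofs do not rely on results from these papers.

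## 2 Preliminaries

An input is a finite set of tasks, each with a release time, a processor and a size. Let $A_v(t)$ be the total size released at $v$ during $[0,t]$. A schedule runs an independent set of processors at unit speed. If it has completed work $Y_v(t)\le A_v(t)$ at $v$, then the *load* of $v$ is $A_v(t)-Y_v(t)$. We have $Y_v'\ge0$, and $Y_u'+Y_v'\le1$ for every edge $uv$. The cost of a schedule is its largest load, and OPT is the minimum cost. Randomized algorithms face an oblivious adversary.

**Known optimum.** For the upper bound, we may assume that a bound on OPT is given, by the usual doubling argument. Start phase $i$ when the optimum of the tasks seen so far enters $(2^{i-1},2^i]$, and run a fresh copy of the algorithm on the tasks of this phase. If each copy keeps its loads below $\rho2^i$, then all loads stay below $4\rho\cdot\mathrm{OPT}$.

**Flow model.** Here work arrives at each processor at rate $0$ or $1$. Our algorithm uses only the functions $A_v$, so it applies unchanged. Conversely, a flow algorithm with ratio $\rho$ gives ratio $\rho+1$ for tasks: feed the tasks of each processor through a pipe of rate $1$. No schedule works faster than the pipe delivers. Hence the pipe holds at most OPT, and the delayed input has optimum at most OPT.

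## 3 An Online Algorithm for Paths

**Theorem 1.** *There is a deterministic $O(\log^2 n)$-competitive algorithm for buffer minimization on the path with $n$ vertices.*

We first reformulate the problem as a tracking problem and define the potential. We then show that a safe edge always exists, which is the core of the proof.

### 3.1 Tracking the Offline Schedule

Add processors without work so that the vertices are $0,\dots,2^H$, with $H\ge1$ and $H=O(\log n)$. Scale the input so that $\mathrm{OPT}\le1/4$, and fix an optimal schedule $Y$. For an interval $K=[u,v]$ with $u<v$, in particular for an edge, write $\Delta_Kz=z_v-z_u$. All norms are maximum norms.

The algorithm works in steps of length $1/4$. In each step it *nominates* a set of processors, given by a $0/1$ vector $x$. This set need not be independent. A processor runs when it is nominated, has work, and has no nominated neighbor.

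Let $X_v(t)$ be the total time for which $v$ has been nominated. Let $O_e(t)$ be the total time for which both endpoints of $e$ have been nominated. For a vertex $v$ and an edge $e=uv$, define
$$z_v(t)=(-1)^v(Y_v-X_v),\qquad g_e(t)=(Y_u-X_u)+(Y_v-X_v)+2O_e .$$
Put $\xi_v=(-1)^v(x_v-\frac12)$ and $\eta_v=(-1)^v(Y_v'-\frac12)$, so that $\xi_v=\pm\frac12$ and $|\eta_v|\le\frac12$. Since $|\Delta_e\eta|=1-Y_u'-Y_v'$ and $|\Delta_e\xi|=1-x_u-x_v+2x_ux_v$, we have
$$\frac{dz_v}{dt}=\eta_v-\xi_v,\qquad \frac{dg_e}{dt}=|\Delta_e\xi|-|\Delta_e\eta|. \tag{1}$$
Our goal is to choose $\xi$ so that $|z_v|$ and $g_e$ stay below $O(H^2)$.

At the start of a step, the algorithm computes estimates $\hat z,\hat g$ by substituting $A$ for $Y$. Throughout the step, $\|z(t)-\hat z\|\le1$ and $\|g(t)-\hat g\|\le1$. We call every vector $z$ with $\|z-\hat z\|\le1$ a *candidate*.

### 3.2 The Potential

We use the parameters
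$$\Gamma=4000H,\quad M=12H,\quad \mu=300H,\quad \pi_0=4000H^2,\quad \pi_h=\pi_{h-1}+\Gamma+4(h+1).$$
Note that $\pi_H\le12000H^2$. A *block* of height $h$ is an interval $B=[i2^h,(i+1)2^h]$. If $h\ge1$, its halves are denoted by $B_1,B_2$.

For an interval $K\subseteq B$, let $\iota_B(K)\in\{0,1,2\}$ count the endpoints of $K$ that are interior to $B$. The *margin* of $K$ at *price* $\theta$ is
$$\operatorname{mg}_B(K;\theta,z)=\Delta_Kz-\iota_B(K)\,\theta .$$

**Plain patterns.** A *plain pattern* on $B$ is a labeling $\sigma$ of its edges by $\pm1$. A *change* is a vertex between two edges with different labels, and a *run* is a maximal interval with constant label. The size $|\sigma|$ is the number of changes. The value of $\sigma$ is
$$\operatorname{val}(\sigma;\theta,z)=\tfrac12\sum_{e\subseteq B}\sigma_e\Delta_ez-\theta|\sigma|
=-\tfrac12\Delta_Bz+\sum_{\text{positive runs }K}\operatorname{mg}_B(K;\theta,z). \tag{2}$$

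**Cut patterns.** For $h\ge1$, a *cut pattern* is a triple $\Pi=(r,\Pi_1,\Pi_2)$. Here $r\in\{0,\dots,h+1\}$, and $\Pi_i$ is a plain or cut pattern on $B_i$. At price $\theta$, its *inner price* is $\theta'=\theta-\Gamma-4r$, and
$$\operatorname{val}(\Pi;\theta,z)=\operatorname{val}(\Pi_1;\theta',z)+\operatorname{val}(\Pi_2;\theta',z)-2\theta'-2^{r+2}.$$
Its size is $|\Pi|=|\Pi_1|+|\Pi_2|+2$. It labels the edges as $\Pi_1$ and $\Pi_2$ do.

Let $L_B(\theta,z)$, $C_B(\theta,z)$ and $V_B(\theta,z)$ be the maximum values of plain, cut and arbitrary patterns, respectively. A pattern is *optimal* at $(\theta,z)$ if it attains $V_B(\theta,z)$. We consider $C_B$ and $V_B$ only for $\theta\ge\pi_h$, so inner prices are at least $\pi_{h-1}$.

The following facts are immediate, by induction on $h$ where needed.

- **(P1)** The value of $\Pi$ is affine in $\theta$ with slope $-|\Pi|$, and $|\Pi|\le2^{h+1}-2$.
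- **(P2)** If $\Pi$ has labels $\sigma$, its value is $\frac12\sum_e\sigma_e\Delta_ez$ minus a nonnegative term independent of $z$. Replacing $z$ by $z'$ changes the value by at most $\min\{|\Pi|+1,2^h\}\cdot\|z-z'\|$.
- **(P3)** Both parts of an optimal cut pattern are optimal at its inner price.

The potential of a block $B$ of height $h$ is
$$\Psi_B=\tfrac12\sum_{e\subseteq B}g_e+V_B(\pi_h,z).$$
By (1), a move $\xi$ cannot increase $\Psi_B$ if each nonzero $\Delta_e\xi$ agrees in sign with the label of $e$ in every optimal pattern. We therefore look for an edge on which all these labels are known.

### 3.3 Finding a Safe Edge

Fix $\hat z$ and a block $B$ of height $h$. We need four lemmas. The first says that plain patterns are optimal only when there are few oscillations.

**Lemma 2.** *Suppose a plain pattern is optimal at $(\theta,z)$, where $\pi_h\le\theta\le\pi_H$. Then for $\lambda\in[\theta-5,\theta]$, every labeling attaining $L_B(\lambda,z)$ has at most $M$ changes.*

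*Proof.* Assume $h\ge1$, and omit $z$ from the notation. Restricting labelings to the halves shows that $L_{B_1}+L_{B_2}\ge L_B$. Cutting with $r=0$ thus gives
$$L_B(\theta)\ge C_B(\theta)\ge L_B(\theta-\Gamma)-2\theta .$$
If $\sigma$ attains $L_B(\lambda)$, then $L_B(\theta-\Gamma)\ge L_B(\theta)+|\sigma|\,\Gamma/2$. Hence $|\sigma|\le4\pi_H/\Gamma\le M$. ∎

Next, the prices at which plain and cut patterns are optimal overlap only slightly. The proof is in Appendix A.1.

**Lemma 3.** *Suppose a plain pattern is optimal at $(\theta_1,z^1)$, where $\pi_h\le\theta_1\le\pi_H$ and $z^1$ is a candidate.*

1. *For every $\theta\ge\theta_1$, some plain pattern is optimal at $(\theta,z^1)$.*
2. *If a cut pattern is optimal at $(\theta_2,z^2)$ for a candidate $z^2$, then $\theta_2\le\theta_1+4M+6$.*

Call $B$ *active at price $\theta$* if $V_B(\theta,z)\ge-\frac12\Delta_Bz+\theta$ for all candidates $z$. In other words, some pattern beats the all-negative labeling by at least $\theta$. The geometric fees ensure that a cut which is optimal for one candidate makes a half active for all of them.

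**Lemma 4.** *If a cut pattern with inner price $\theta'$ is optimal for some candidate $z$, then $B_1$ or $B_2$ is active at price $\theta'$.*

*Proof.* Let the pattern be $\Pi=(r,\Pi_1,\Pi_2)$. Increasing $r$ by one changes its value by $4|\Pi|-4\cdot2^r$. Hence $|\Pi|\le2^r$ if $r\le h$. For $r=h+1$, this holds by (P1).

Put $f_i(z)=\operatorname{val}(\Pi_i;\theta',z)+\frac12\Delta_{B_i}z$. Since $\Pi$ is at least as good as the all-negative labeling,
$$f_1(z)+f_2(z)\ge2\theta'+4\cdot2^r\ge2\theta'+4|\Pi|.$$
Any two candidates are within distance $2$. By (P2), passing to another candidate decreases $f_i$ by at most $2|\Pi_i|+4$. These two bounds sum to $2|\Pi|+4\le4|\Pi|$. Thus, for some $i$, we have $f_i\ge\theta'$ on all candidates. ∎

The last lemma handles all plain patterns at once. Its proof, in Appendix A.2, finds a range of heights that contains none of the at most $M$ peaks.

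**Lemma 5.** *Suppose a plain pattern is optimal at $(\theta_1,z^1)$ for a candidate $z^1$. Let $\pi_h\le\theta_1\le\theta\le\pi_H$ and $\operatorname{mg}_B(K;\theta,\hat z)\ge\mu$. Then there is an interval $K'\subseteq K$ with the following properties.*

1. *For all $\tilde\theta\in[\theta_1,\theta]$ and all candidates $z$, every labeling attaining $L_B(\tilde\theta,z)$ is positive on $K'$.*
2. *Either $K'=B$, or $\Delta_{K'}\hat z\ge\iota_B(K')(\theta_1-5)-2$.*

We now combine the lemmas. A pattern on $B$ is *$\theta$-relevant* if it is optimal for some candidate at some price in $[\pi_h,\theta]$. Suppose some blocks are declared *critical*. An edge is *safe within $B$* if, for every critical block $B'\subseteq B$ containing it, the edge is positive in all $\pi_{h'}$-relevant patterns on $B'$. Here $h'$ is the height of $B'$.

**Lemma 6.** *Assume that no block has two critical halves. Let $\theta\in[\pi_h,\pi_H]$, and let $K\subseteq B$ satisfy one of the following:*

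- *(a) $\operatorname{mg}_B(K;\theta,\hat z)\ge\mu$;*
- *(b) $K=B$, and $B$ is active at price $\theta$.*

*Then $K$ contains an edge that is safe within $B$ and positive in all $\theta$-relevant patterns on $B$.*

*Proof.* We use induction on $h$, and write "relevant" for $\theta$-relevant on $B$. Positivity in all relevant patterns implies the safety condition for $B$ itself.

Suppose first that (b) holds and some relevant pattern is plain, for a candidate $z$. By Lemmas 3 and 2, a plain pattern with at most $M$ changes is optimal at $(\theta,z)$. By (2), the margins of its at most $M$ positive runs sum to at least $\theta\ge\pi_0$. One run therefore has margin at least $\pi_0/M\ge\mu+2$ for $z$, and at least $\mu$ for $\hat z$. Replace $K$ by this run. We may thus assume (a) whenever a relevant pattern is plain.

For $h=0$, all patterns are plain, and (a) makes the single edge positive for every candidate. Now let $h\ge1$. Define $K'$ and $\theta^*$ as follows.

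- If no relevant pattern is plain, set $K'=K$ and $\theta^*=\theta-\Gamma$.
- Otherwise, let $\theta_1\in[\pi_h,\theta]$ be the smallest price at which a plain pattern is optimal for some candidate. Take $K'$ from Lemma 5, and set $\theta^*=\theta_1+4M+6-\Gamma$.

Minima and maxima of this kind exist by compactness. In both cases, all relevant plain patterns are positive on $K'$, and $\theta^*\in[\pi_{h-1},\pi_H]$. The inner prices of relevant cut patterns lie in $[\pi_{h-1},\theta^*]$, by Lemma 3 in the second case.

**Case 1: $K'\ne B$.** Then $\iota_B(K')\ge1$. The margin $\operatorname{mg}_B(K';\theta^*,\hat z)$ is at least $\mu+\Gamma$ under the first definition and at least $\Gamma-4M-13$ under the second. Both quantities are at least $2\mu$.

If the midpoint of $B$ is interior to $K'$, split $K'$ there. The margins of the two pieces, each taken in its own half, sum to the margin of $K'$. Otherwise $K'$ lies in one half, where its margin is no smaller. In either case, a subinterval of $K'$ satisfies (a) in one half at price $\theta^*$. By (P3), the edge given by induction is positive in all relevant cut patterns. It is positive in the plain ones because it lies in $K'$.

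**Case 2: $K'=B$, and some relevant pattern is a cut.** Let $\theta'$ be the largest inner price of a cut pattern that is optimal for a candidate at a price in $[\pi_h,\theta]$. By Lemma 4, one half satisfies (b) at price $\theta'$. Apply induction to this half and conclude as in Case 1.

**Case 3: $K'=B$, and no relevant pattern is a cut.** Every relevant pattern is positive on all of $B$. Descend repeatedly to a half that is not critical. The resulting edge lies in no critical proper subblock of $B$, so it is safe. ∎

### 3.4 The Algorithm and Its Analysis

Define
$$Z=\pi_H+\mu,\qquad \tau_H=0,\qquad \tau_{h-1}=\tau_h+13+2\pi_H2^{-h}.$$
Then $\tau_0\le13H+2\pi_H$. Let $\hat\Psi_B$ be the potential evaluated at $\hat z,\hat g$. By (P2), $|\Psi_B-\hat\Psi_B|\le2\cdot2^h$ throughout a step. Declare $B$ critical if $\hat\Psi_B\ge(\tau_h-2)2^h$.

**Safe-switch algorithm.** At the start of each step, choose $\xi$ as follows.

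1. Call $v$ *high* if $\hat z_v\ge Z$ and *low* if $\hat z_v\le-Z$. Set $\xi_v=\frac12$ on high vertices and $\xi_v=-\frac12$ on low vertices.
2. Consider two consecutive such vertices $u<v$. If $u$ is low and $v$ is high, let $\xi$ step up at an edge of $[u,v]$ that is safe within $[0,2^H]$. If $u$ is high and $v$ is low, let $\xi$ step down at an edge of $[u,v]$ that is safe for $-\hat z$.
3. Keep $\xi$ constant across all other edges. If no vertex is high or low, take $\xi\equiv\frac12$.

There are finitely many patterns, so safety can be decided by linear programming. We make no claim about the running time.

*Proof of Theorem 1.* We show, by induction over the steps, that the algorithm is well defined and that
$$|z_v(t)|\le Z+1,\qquad \Psi_B(t)\le\tau_h2^h \tag{3}$$
for all vertices $v$ and all blocks $B$ of height $h$. Initially, $z=0$, $g=0$ and $\Psi_B=0$.

Suppose (3) holds at the start of a step. If both halves of $B$ were critical, then cutting with $r=h+1$ would give
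$$\hat\Psi_B\ge\hat\Psi_{B_1}+\hat\Psi_{B_2}-2\pi_H-8\cdot2^h\ge(\tau_h+3)2^h,$$
contradicting (3). So Lemma 6 applies. An interval from a low vertex to a high vertex has margin at least $2Z-2\pi_H\ge\mu$ in $[0,2^H]$ at price $\pi_H$. It therefore contains a safe edge. The opposite case is symmetric, since negating $z$ and all labels preserves values.

By (1), $z_v$ does not increase during the step if $v$ is high. If $v$ is not high, then $z_v\le Z+1$ throughout the step. The lower bound on $z_v$ is symmetric.

A block that is not critical satisfies (3) throughout the step. For a critical block, $\Psi_B(t)$ is a maximum of finitely many Lipschitz functions. At almost every time, its derivative is that of an optimal pattern, with labels $\sigma$, say. The true vector $z(t)$ is a candidate, so safety gives $\sigma_e\Delta_e\xi=|\Delta_e\xi|$ for all $e\subseteq B$. Hence
$$\frac{d\Psi_B}{dt}=\tfrac12\sum_{e\subseteq B}\bigl(|\Delta_e\xi|-\sigma_e\Delta_e\xi+\sigma_e\Delta_e\eta-|\Delta_e\eta|\bigr)\le0 .$$
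This proves (3).

It remains to bound the loads. Applying (3) to a single edge gives $g_e\le2\tau_0$, and therefore $O_e\le\tau_0+Z+1$. Consider a period $[s,t]$ in which processor $v$ has work, and just before which it had none. At most $Y_v(t)-Y_v(s)+\frac14$ work arrives in this period. The processor runs for at least $X_v(t)-X_v(s)-\sum_{e\ni v}O_e(t)$ time. Its load at time $t$ is thus at most
$$\tfrac14+2(Z+1)+2(\tau_0+Z+1)=O(H^2). \qquad ∎$$

## 4 A Lower Bound for Paths

**Theorem 7.** *Every randomized online algorithm for the path with $n$ vertices has competitive ratio $\Omega(\log^2 n/\log\log n)$. This holds even if OPT is known in advance.*

Fix an algorithm whose expected loads are at most $R$ on all inputs with $\mathrm{OPT}=4$. An additive constant in the definition of competitiveness can be absorbed by scaling. Our inputs start with a task of size $4$ on every processor used, so $R\ge4$.

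Let $X_v(t)$ now denote the expected work completed by the algorithm. It is determined by the input so far, so choices based on $X$ define a fixed, oblivious input.

We use integers $d\ge3$ and $k\ge16R(d+1)$, with $k$ even. Set
$$m=k^{3d},\qquad P=2dm,\qquad N=Pm .$$
The construction uses the vertices $0,\dots,2N$.

### 4.1 Hiding Idle Time

*Site* $j\in\{1,\dots,N\}$ consists of vertex $2j-1$ together with its left and right edge. Consider the independent sets
$$S^L_j=\{\text{odd }v\le2j-3\}\cup\{\text{even }v\ge2j\},\qquad S^R_j=\{\text{even }v\le2j-2\}\cup\{\text{odd }v\ge2j+1\}.$$
The first covers every edge except the left edge of site $j$. The second covers every edge except its right edge. Together, they contain each vertex other than $2j-1$ exactly once.

The adversary maintains a *reference schedule* $Y$ with loads in $[0,4]$. Then $D=Y-X$ satisfies $|D_v|\le R$. The *idle time* of an edge $uv$ is $t-X_u-X_v$ for the algorithm and $t-Y_u-Y_v$ for the reference. Both are nondecreasing. On the two edges of site $j$, the algorithm's idle time exceeds that of the reference by
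$$c_j^L=D_{2j-2}+D_{2j-1},\qquad c_j^R=D_{2j-1}+D_{2j}.$$

**Observation 8.** *Let $J$ be an interval of sites. Suppose that, during some period, the reference idles for a total of $\alpha$ on the left edges of $J$ and never on its right edges, or vice versa. Then the algorithm idles for a total of at least $\alpha-4R$ on the edges of $J$.*

*Proof.* The sum $\sum_{j\in J}(c^L_j-c^R_j)$ telescopes to a value in $[-2R,2R]$. It thus changes by at most $4R$ during the period. ∎

Divide the sites into $P$ consecutive *copies* of $\{1,\dots,m\}$. All copies are treated alike. For $j\le m$, let $c_j$ be the average of $c^L+c^R$ over the copies of site $j$, so that $|c_j|\le4R$.

The adversary also maintains weights $\nu_j\in[0,m]$, whose sum we call the *mass*. Its potential is
$$\Phi=\sum_{j=1}^m(m-\nu_j)\,c_j,\qquad\text{with}\qquad |\Phi|\le4Rm^2 .$$
We will make $\Phi$ grow without bound unless $R$ is large. Between the following *rounds*, all reference loads equal $4$. We write $\operatorname{hull}(U)$ for the smallest interval of sites containing $U$.

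**Lemma 9.** *Let $\varepsilon\ge1/(2d)$ and $d<\ell\le2d$, and suppose $\nu_j\le(2d+1)\varepsilon\le m$ for all $j$. Let $U\subseteq\{1,\dots,m\}$ consist of consecutive groups $G_1<\dots<G_k$ of equal size. Suppose $\nu=\ell\varepsilon$ on $U$ and $\nu=0$ on $\operatorname{hull}(U)\setminus U$.*

*Then the adversary can play a round, add $\varepsilon$ to the weights in the groups of one parity, and subtract $\varepsilon$ in the other groups, so that $\Phi$ increases by at least $\varepsilon|U|/2$.*

*Proof.* Let $s=|U|/k$. For $\beta\in\{0,1\}$, let $U_\beta$ be the union of the groups with index of parity $\beta$. We extend $Y$ in two ways, $Y^0$ and $Y^1$.

For $i=1,\dots,s$, schedule $Y^\beta$ performs two *sweeps*. In the first, it visits the $i$-th site $j$ of each group of parity $\beta$ in each copy, from left to right, and runs $S^L_j$ for one time unit. In the second, it visits the same sites and runs $S^R_j$.

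We claim that $\|Y^0-Y^1\|\le3$ at all times. In each time unit, the two schedules visit sites $j<j'$ in neighboring groups, and they differ only on $[2j-1,2j'-1]$. These intervals are disjoint within a sweep. The current pair of sweeps therefore contributes at most $2$. A completed pair contributes $1$ at the middle vertex of each visited site and $0$ elsewhere. No site is visited in two pairs, so the claim follows.

At each integer time, release tasks to make $A_v=4+\min\{Y^0_v,Y^1_v\}$. Both schedules are then feasible, with loads in $[0,4]$. At the end of the round, choose $\beta$ as described below, set $Y=Y^\beta$, and raise $A_v$ to $4+Y_v$. The algorithm's actions during the round do not depend on $\beta$.

We first bound the change of $\Phi$ with the weights held fixed. Let $J=\operatorname{hull}(U)$. Per copy, the reference idles for $ks$ time, always at sites with coefficient $m-\ell\varepsilon$. Apply Observation 8 to each of the $2s$ sweeps, both for each copy of $J$ and for the interval of all sites. On average per copy, the algorithm idles for at least $ks-8sR$ inside $J$ and at least $ks-8sR/P$ overall.

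Put $\bar\nu=(2d+1)\varepsilon$. The coefficients satisfy
$$m-\nu_j\ge(m-\bar\nu)+(\bar\nu-\ell\varepsilon)\,\mathbf 1[j\in J].$$
Hence, for either $\beta$, the potential decreases by at most
$$8sR\,(m/P+\bar\nu-\ell\varepsilon)\le8sR(d+1)\varepsilon\le\varepsilon|U|/2 .$$

At the end of the round, $c_j=\tilde c_j-2\cdot\mathbf 1[j\in U_\beta]$, where $\tilde c_j$ does not depend on $\beta$. Choose $\beta$ with $\sum_{U_\beta}\tilde c_j\le\sum_{U_{1-\beta}}\tilde c_j$. Adding $\varepsilon$ to the weights on $U_\beta$ and subtracting it on $U_{1-\beta}$ then increases $\Phi$ by at least $\varepsilon|U|$. ∎

### 4.2 Concentrating the Weights

After a round, each lowered group occupies its own interval, so we can play further rounds inside it. We use this to lift the lowered groups to the level of the raised ones.

**Procedure $\mathrm{Raise}(U,\ell,h)$.** On entry, $\nu=\ell\varepsilon$ on $U$ and $\nu=0$ on $\operatorname{hull}(U)\setminus U$. The procedure returns a subset of $U$ with weights $(\ell+1)\varepsilon$ and leaves weight $0$ on the rest of $U$.

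- **If $h=0$:** keep the $\lfloor|U|\ell/(\ell+1)\rfloor$ sites of $U$ with smallest $c_j$. Give them weight $(\ell+1)\varepsilon$, and give the others weight $0$.
- **If $h\ge1$:** discard fewer than $k$ sites, by setting their weights to $0$, so that $k$ divides $|U|$. Play the round of Lemma 9. For each of the $k/2$ lowered groups $G$, compute $G'=\mathrm{Raise}(G,\ell-1,h-1)$ and then $\mathrm{Raise}(G',\ell,h-1)$. Return the raised groups together with the results of the second calls.

Calls and rounds on empty sets have no effect. A *phase* is a call $\mathrm{Raise}(U,2d,d)$ in which $U$ is the support of $\nu$. All calls in a phase satisfy $d+h\le\ell\le2d$.

**Lemma 10.** *Suppose $\varepsilon\ge1/(2d)$, $(2d+1)\varepsilon\le m$ and $|U|\ge8k^{d+2}$. Then a phase loses at most $6dk^{d+1}\varepsilon$ mass, and it increases $\Phi$ by at least $1/16$ of its initial mass.*

*Proof.* Rounds preserve mass. Each call itself loses at most $3dk\varepsilon$ through discarding or rounding down. A call with parameter $h$ generates at most $2k^h$ calls, including itself, so it loses at most $6dk^{h+1}\varepsilon$ in total.

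Discarding decreases $\Phi$ by at most $4R$ times the lost mass. The same holds for a call with $h=0$, because the average of $c_j$ over the kept sites is at most its average over all sites of that call.

We now bound the total size of the rounds. In a call with parameter $h\ge1$ and group size $s$, the mass bound gives
$$|G'|\ge\frac{(\ell-1)s-6dk^h}{\ell}\ge\Bigl(1-\frac1d\Bigr)s-6k^h .$$
If the input of this call has size $q$, then the inputs of its $k$ subcalls have total size at least $(1-\frac1{2d})q-4k^{h+1}$.

Let $q_i$ be the total input size of the $k^i$ calls at recursion level $i$. Then $q_0=|U|$ and $q_{i+1}\ge(1-\frac1{2d})q_i-4k^{d+1}$. It follows that $q_i\ge|U|/2-4dk^{d+1}$ for $i\le d$. After discarding, the rounds at each of the levels $0,\dots,d-1$ have total size at least $|U|/2-5dk^{d+1}$. By Lemma 9, the phase increases $\Phi$ by at least
$$\frac{\varepsilon d}{2}\Bigl(\frac{|U|}2-5dk^{d+1}\Bigr)-24Rdk^{d+1}\varepsilon\;\ge\;\varepsilon d\Bigl(\frac{|U|}4-k^{d+2}\Bigr)\;\ge\;\frac{\varepsilon d|U|}8 .$$
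The initial mass is $2d\varepsilon|U|$. ∎

*Proof of Theorem 7.* An *epoch* starts with $\nu\equiv1$ and consists of $T=\lfloor d^2\ln k\rfloor$ phases. In each phase, $\varepsilon$ is the common positive weight divided by $2d$.

A phase multiplies this weight by $1+\frac1{2d}$, so the weight never exceeds $k^{d/2}$. The total mass lost in an epoch is at most
$$3Tk^{3d/2+1}\le k^{3d/2+4}\le m/2 .$$
The mass thus stays at least $m/2$, and the support has size at least $k^{5d/2}/2\ge8k^{d+2}$. By induction, Lemma 10 applies to every phase. The epoch therefore increases $\Phi$ by at least $Tm/32$.

Resetting the weights to $\nu\equiv1$ changes them by at most $2m$ in total, which costs at most $8Rm$. Epochs can be repeated, and $\Phi$ is bounded. Hence $R\ge T/256$.

Finally, let $n$ be large, and assume $R\le\log^2n$, since otherwise we are done. Choose
$$k=2\lceil\log^4n\rceil,\qquad d=\lfloor(\log_kn-2)/6\rfloor .$$
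Then $d\ge3$, $k\ge16R(d+1)$ and $2N+1\le k^{6d+2}\le n$. We obtain $R=\Omega(d^2\log k)=\Omega(\log^2n/\log\log n)$. ∎

## 5 Conclusion

The competitive ratio of buffer minimization on a path is $\log^{2-o(1)}n$, with or without randomization and knowledge of the optimum. Our bounds do not determine the remaining factor $\log\log n$. In the lower bound, it arises because a round needs more than $R$ groups to overcome the lag that the algorithm can afford.

Two further questions remain. Can the ratio $O(\log^2n)$ be achieved with polynomial time per step? Does it extend to trees? Our potential relies on the linear order of the edges, so the latter would require a new argument.

## Appendix A: Omitted Proofs from Section 3

### A.1 Proof of Lemma 3

Fix $z$. We show by induction on $h$ that $V_B-L_B$ is nonincreasing on $[\pi_h,\infty)$, and that for $h\ge1$ so is $C_B(\theta)-L_B(\theta)+\theta$. For $h=0$, we have $V_B=L_B$.

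Let $h\ge1$. Consider the labelings of $B_i$, and distinguish them by the label of the edge at the midpoint of $B$. Let $F_i(\theta)$ be the best value with this edge positive, minus the best value with it negative. Starting at the outer end of $B_i$ with $F=0$, we can compute it by the recurrence
$$F\leftarrow\max\{-\theta,\min\{\theta,F\}\}+\Delta_ez .$$
Hence $F_i$ is $1$-Lipschitz in $\theta$.

Joining the two halves loses value only if they prefer opposite labels at the midpoint. The loss is
$$\delta(\theta):=L_{B_1}+L_{B_2}-L_B=\max\{0,\ \min\{\theta,F_1,-F_2\},\ \min\{\theta,-F_1,F_2\}\}.$$
So $\delta$ is $1$-Lipschitz, and $\delta(\theta)-\theta$ is nonincreasing.

With $p_r=\Gamma+4r$, the function $C_B(\theta)-L_B(\theta)+\theta$ is the maximum over $r$ of
$$\sum_{i=1}^2(V_{B_i}-L_{B_i})(\theta-p_r)+\sum_{i=1}^2\bigl(L_{B_i}(\theta-p_r)-L_{B_i}(\theta)\bigr)+\bigl(\delta(\theta)-\theta\bigr)+2p_r-2^{r+2}.$$
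The first sum is nonincreasing by induction, and the second by convexity of $L_{B_i}$. Since $V_B-L_B=\max\{0,C_B-L_B\}$, this completes the induction and proves part 1.

For part 2, assume $\theta_2\ge\theta_1+2$. The monotonicity just proved gives
$$(C_B-L_B)(\theta_1+2,z^2)\ge\theta_2-\theta_1-2 .$$
By (P1) and (P2),
$$C_B(\theta_1,z^1)\ge C_B(\theta_1+2,z^2)-2 .$$
The optimal plain pattern at $(\theta_1,z^1)$ has at most $M$ changes by Lemma 2, so
$$L_B(\theta_1+2,z^2)\ge L_B(\theta_1,z^1)-4M-2 .$$
Combining these inequalities yields $0\ge(C_B-L_B)(\theta_1,z^1)\ge\theta_2-\theta_1-4M-6$. ∎

### A.2 Proof of Lemma 5

Write $B=[a,b]$ and $\iota=\iota_B$. Let $[p,q]$ be a negative run of a labeling attaining $L_B(\lambda,z)$, where $\lambda>0$. Flipping labels cannot improve the value, which gives three facts.

- **(F1)** Every interval $I\subseteq[p,q]$ has $\Delta_Iz\le\iota(I)\lambda$. (Flip $I$.)
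- **(F2)** We have $z_p-z_q\ge\iota([p,q])\lambda$. (Flip the run.)
- **(F3)** If $p\ne a$, then $z_p$ is the maximum of $z$ on the run. If $q\ne b$, then $z_q$ is its minimum. (Flip a prefix or a suffix.)

The same facts hold for positive runs with $z$ negated.

From now on, let $z=z^1$. For any candidate $z'$, differences $\Delta_Iz'$ and $\Delta_Iz$ agree up to $4$.

**Reduction to $K\ne B$.** Suppose $K=B$. If all labelings in part 1 of the lemma are entirely positive, take $K'=B$. Otherwise, replace $\theta$ by the largest price in $[\theta_1,\theta]$ at which such a labeling, for some candidate $z'$, has a negative run $[p,q]$. At all larger prices in the original range, the labelings are entirely positive.

We have $\Delta_Bz'\ge\mu-2>0$, so $[p,q]\ne B$ by (F2). Again by (F2), the margins of the nonempty intervals among $[a,p]$ and $[q,b]$ sum to at least $\mu-2$ for $z'$. Replace $K$ by the one with larger margin. Its margin for $z$ is at least $\mu/2-5\ge10(M+1)$.

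Thus, in all remaining cases, $K=[u,v]$ satisfies $\iota(K)\ge1$ and
$$z_v-z_u\ge\iota(K)\theta+10(M+1).$$
Reflecting the block and negating $z$ if necessary, we assume $v\ne b$.

**Construction of $K'$.** Put $\lambda=\theta_1-5$, and let $\sigma$ attain $L_B(\lambda,z)$. By Lemma 2, it has at most $M$ changes. Hence there is a number $y$ with
$$z_u+\iota(K)\theta\le y-5,\qquad y+5\le z_v,$$
such that no change $p$ of $\sigma$ has $z_p\in(y-5,y+5)$.

Let $v'$ and $w$ be the first vertices of $K$ with $z_{v'}\ge y$ and $z_w\ge y+5$. Every change $p$ with $u<p<w$ then has $z_p\le y-5$.

Consider a negative run $[p,q]$ of $\sigma$ with $p<w$. Its vertices in $[u,w]$ have value at most $y-5$, by (F3) if $p>u$ and by (F1) if $p\le u$. In particular, the edge ending at $w$ is positive. Let $S$ be its run, and let $s$ be the larger of $u$ and the left endpoint of $S$. Applying (F3) to the earlier positive runs shows that $z\le y-5$ on all of $[u,s]$. Thus $s<v'\le w$.

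We claim that
$$z_s\le y-5-\iota([s,w])\,\lambda. \tag{4}$$
For $s=u$, this follows from the choice of $y$. Otherwise, let $[p,s]$ be the negative run preceding $S$.

- If $p>u$, then (F2) gives $z_s\le z_p-2\lambda\le y-5-2\lambda$.
- If $p\le u$ and $u\ne a$, then (F3) gives $z_s\le z_u\le y-5-2\theta$.
- If $p=u=a$, then (F2) gives $z_s\le z_u-\lambda\le y-5-\theta-\lambda$.

If $s=a$, set $u'=a$. Otherwise, let $u'$ be the last vertex of $[s,w]$ with $z_{u'}\le z_s+4$. In the latter case, (4) gives $z_{v'}-z_{u'}>2\lambda$. By (F1) for the positive run $S$, this forces $u'<v'$. In both cases, $K'=[u',v']$ satisfies $\Delta_{K'}z\ge\iota(K')\lambda$, which proves part 2.

**Positivity on $K'$.** Let a labeling attain $L_B(\tilde\theta,z')$, where $\tilde\theta\in[\theta_1,\theta]$ and $z'$ is a candidate. Suppose it has a negative run $[p,q]$ with $p<v'$ and $q>u'$. There are four cases.

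1. If $q\ge w$ and $p\le u$, then (F1) gives $z_w-z_u\le\iota(K)\theta+4$. This contradicts $z_w\ge y+5$.
2. If $q\ge w$ and $p>u$, then (F3) gives $z_p\ge z_w-4>y$. This contradicts the choice of $v'$.
3. If $q<w$ and $p\ge s$, then $[p,q]\subseteq S$ and $\iota([p,q])\ge1$. By (F2), $z_p-z_q\ge\iota([p,q])\theta_1-4>\iota([p,q])\lambda$. This contradicts (F1) for $S$.
4. If $q<w$ and $p<s$, then $s\ne a$, and (F3) gives $z_q\le z_s+4$. This contradicts the choice of $u'$.

Hence no negative run contains an edge of $K'$. ∎
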